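\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
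\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title{Smooth limits of prime degree hypersurfaces with isolated base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori asked whether a smooth limit of hypersurfaces of prime degree and dimension at least three is again a hypersurface. We prove that it is, in every prime degree, provided that the Hilbert function does not jump and that the limit of the hyperplane system has finitely many base points. The main step is to show that factoriality passes from the limit to its image in projective space. We also prove that a smooth limit of surfaces of prime degree with constant Hilbert function is a surface in $\PP^3$ or has Picard number at least two.
\end{abstract}

\maketitle

\section{Introduction}
A basic problem about the moduli of hypersurfaces is to decide when a smooth limit of hypersurfaces is itself a hypersurface. This can fail in composite degree. Mori \cite{Mor75} observed that the weighted complete intersections
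\[
g_m(x)=tw,\qquad w^e=f_{me}(x)
\]
are hypersurfaces of degree $me$ for $t\neq0$, and cyclic covers of a hypersurface of degree $m$ for $t=0$. He asked whether, in dimension at least three, every smooth limit of hypersurfaces of \emph{prime} degree is a hypersurface. The answer is positive in degrees two and three \cite{KO73,Fuj90}. Ottem and Schreieder \cite{OS20} settled quintics in every dimension and septics in dimension three. The analogous statement is false for plane curves \cite{Gri85,DS24}, for quintic surfaces \cite{Hor75}, and for complete intersection surfaces of type $(3,7)$ \cite[Theorem~6.15]{DLT26}.

The difficulty comes from the base points of the limit $|L|$ of the hyperplane system. If there are none, then the degree of the image divides the degree of the hypersurfaces. Catanese and Lee \cite{CL19} described limits of hypersurface embeddings that are morphisms in terms of iterated coverings. When base points are present, the published results that we know of concern degree at most seven. In this paper we treat isolated base points, with arbitrary scheme structure, in every prime degree. We work over $\CC$.

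\begin{theorem}[Lemma~\ref{lem:smooth-limit} and Theorem~\ref{thm:divisibility}]
\label{thm:mainA}
Let $X$ be a smooth projective limit of hypersurfaces $X_t\subseteq\PP^{n+1}$ of prime degree and dimension $n\geq3$, and let $L$ be the ample generator of $\Pic(X)$. Assume that
\begin{itemize}
\item[(a)] $h^0(X,L^k)=h^0(X_t,\cO_{X_t}(k))$ for all $k\geq0$;
\item[(b)] the base locus of $|L|$ is finite.
\end{itemize}
Then $|L|$ embeds $X$ in $\PP^{n+1}$ as a hypersurface.
\end{theorem}

Condition (a) holds if $H^1(X,L^k)=0$ for all $k$, for instance if the section ring of $L$ is Cohen--Macaulay. We have not been able to remove (a) or (b), so Theorem~\ref{thm:mainA} does not answer Mori's question in full.

Horikawa's limits of quintic surfaces satisfy both conditions: they have $H^1(X,L^k)=0$ for all $k$ and exactly one base point. So the proof has to use something that these surfaces lack, and what it uses is the equality $\Pic(X)=\ZZ L$. It therefore also shows that a smooth limit of surfaces of prime degree that satisfies (a) is a surface in $\PP^3$ or has Picard number at least two (Corollary~\ref{cor:surfaces}).

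We prove these results in \S\,\ref{sec:prime}. They follow from the next theorem, in which there is no condition on the degree or on the dimension of the base locus, and the limit may be singular.

\begin{theorem}[Theorem~\ref{thm:factorial}]
\label{thm:mainB}
Let $(X,L)$ be a limit of hypersurfaces with constant Hilbert function, such that $X$ is normal and $\Cl(X)=\ZZ L$. If the image $Y$ of the rational map defined by $|L|$ is a hypersurface, then the homogeneous coordinate ring of $Y$ is factorial.
\end{theorem}

The proof occupies \S\,\ref{sec:factorial}. The class group of $Y$ is controlled by the divisors that come from the base locus, and we must show that these are $\mathbb{Q}$-Cartier. To reach them, we blow up the ambient affine space repeatedly along the image of the cone over $X$. Chains of this kind go back to MacLane and N\'eron \cite{Mac36,BLR90}, and they appear in \cite{Sat83} and \cite{CL19}. At each step, the Hilbert function forces all sections of low degree to be regular on the current centre. If the relevant divisor on the centre were not principal, adjunction would produce a section of low degree that is not regular there. This section is an unprojection variable in the sense of Kustin--Miller and Papadakis--Reid \cite{KM83,PR04}. Divisors whose image in $Y$ has codimension at least two escape this argument. We discard them, and we use Grauert--Riemenschneider vanishing to show that no poles are introduced by doing so.

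\tableofcontents

\section{Preliminaries on limits of hypersurfaces}
\label{sec:prelim}

We fix the notation and collect the standard facts that we need. Let $\oo$ be the local ring of a smooth complex curve at a closed point, with uniformizer $t$ and fraction field $K$. Varieties are integral and separated, and $\cO(W)$ denotes the ring of global regular functions on a scheme $W$.

\begin{definition}
\label{def:limit}
Let $n,d\geq2$. Let $\mathcal{X}\rightarrow\Spec\oo$ be flat and projective, with a relatively ample line bundle $\mathcal{L}$ whose complete linear system embeds $\mathcal{X}_K$ in $\PP^{n+1}_K$ as a hypersurface of degree $d$. We call the special fiber $(X,L)$ a \emph{limit of hypersurfaces} of degree $d$. It has \emph{constant Hilbert function} if, for all $k\geq0$,
\begin{equation}
\label{eq:hilbert}
h^0(X,L^k)=\dim\CC[x_0,\ldots,x_{n+1}]_k-\dim\CC[x_0,\ldots,x_{n+1}]_{k-d}.
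\end{equation}
\end{definition}

\begin{lemma}
\label{lem:smooth-limit}
Let $X$ be a fiber of a smooth projective family over a smooth curve, whose general fiber is a hypersurface of degree $d\geq2$ and dimension $n\geq3$. Then $\Pic(X)=\ZZ L$ with $L$ ample, and $(X,L)$ is a limit of hypersurfaces of degree $d$.
\end{lemma}

\begin{proof}
By the theorems of Ehresmann and Lefschetz, $H^1(X,\ZZ)=0$ and $H^2(X,\ZZ)=\ZZ$. Hence $H^1(X,\cO_X)=H^2(X,\cO_X)=0$ and $\Pic(X)=\ZZ$. The ample generator extends to the family after an \'etale base change. It restricts to the ample generator $\cO(1)$ on the nearby hypersurfaces.
\end{proof}

For a limit with constant Hilbert function we set
\[
\cA=\bigoplus_{k\geq0}H^0(\mathcal{X},\mathcal{L}^k),\qquad R=\bigoplus_{k\geq0}H^0(X,L^k).
\]
Then $\cA$ is flat and of finite type over $\oo$, and $\cA/t\cA=R$ by \eqref{eq:hilbert}. A basis $x_0,\ldots,x_{n+1}$ of $\cA_1$ gives a surjection $K[x]\rightarrow\cA[1/t]$. If $X$ is normal and $\Cl(X)=\ZZ L$, then $R$ is factorial, because $\Cl(R)=\Cl(X)/\ZZ L$.

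We will use two vanishing theorems.

\begin{theorem}[{\cite[Theorems~4.3.1 and 4.3.9]{Laz04}}]
\label{thm:vanishing}
Let $V$ be a smooth variety.
\begin{enumerate}
\item (Kawamata--Viehweg) If $V$ is projective and $H$ is nef and big, then $H^j(V,\omega_V(H))=0$ for $j>0$.
\item (Grauert--Riemenschneider) If $V$ is projective and birational over an affine variety, then $H^j(V,\omega_V)=0$ for $j>0$. In particular, for a smooth divisor $P\subseteq V$, the residue map $H^0(V,\omega_V(P))\rightarrow H^0(P,\omega_P)$ is surjective.
\end{enumerate}
\end{theorem}

By spreading out and localizing, (2) also applies to regular schemes of finite type over $\oo$.

Finally, let $W$ be a local complete intersection variety. Its dualizing sheaf $\omega_W$ is an invertible subsheaf of the sheaf of rational forms of top degree, and it has the following properties.
\begin{itemize}
\item[(D1)] A rational form of top degree without poles on the normalization of $W$ is a section of $\omega_W$.
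\item[(D2)] The K\"ahler forms of top degree generate the product of $\omega_W$ with the Jacobian ideal. Similarly, on a flat local complete intersection over $\oo$, the relative K\"ahler forms of top degree map to the relative dualizing sheaf.
\item[(D3)] Let $C$ be an integral curve over a field $\kappa$ of characteristic zero, and let $p\in C$ be a closed point. For a local section of $\omega_C$ at $p$, the traces to $\kappa$ of its residues at the points of the normalization over $p$ add up to zero. This is part of Rosenlicht's description of $\omega_C$, see \cite[\S\,5.2]{Con00}.
\end{itemize}

\section{Factoriality of the image of the limit linear system}
\label{sec:factorial}

Throughout this section, $(X,L)$ is a limit of hypersurfaces with constant Hilbert function, $X$ is normal, and $\Cl(X)=\ZZ L$. We assume that the closure of the image of the rational map defined by $|L|$ is a hypersurface $Y=V(g)$, of degree $m$. We write
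\[
B=\CC[x]/(g)\subseteq R,\qquad \hX=\Spec R,\qquad \hY=\Spec B.
\]
Both cones have dimension $n+1$. By \eqref{eq:hilbert} we have
\begin{equation}
\label{eq:low-degree}
2\leq m\leq d\qquad\text{and}\qquad R_l=B_l=\CC[x]_l\quad\text{for }l<m.
\end{equation}
We order the coordinates so that $g$ involves $x_0$. Then $x_1,\ldots,x_{n+1}$ are algebraically independent in $B$. Our goal is the following.

\begin{theorem}
\label{thm:factorial}
Under these assumptions, the ring $B$ is factorial.
\end{theorem}

The proof is an induction over a chain of modifications of $\Aff^{n+2}_\oo=\Spec\oo[x]$. The next definition lists the properties that are preserved along the chain.

\begin{definition}
\label{def:model}
A \emph{model of level} $i\geq1$ consists of a scheme $\cU$ with special fiber $U$, a variety $W$, and a finite set $\Sigma$ of homogeneous prime elements of $R$, subject to the following conditions.
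\begin{itemize}
\item[(M1)] $\cU$ is a separated flat local complete intersection of finite type over $\oo$. It has a $\Gm$-action and an equivariant morphism to $\Aff^{n+2}_\oo$ that is an isomorphism over $K$. The sheaf $\omega_{\cU/\oo}$ is generated by
\[
\Omega=t^{-i}\,dx_0\wedge\cdots\wedge dx_{n+1}.
\]

\item[(M2)] $W$ is a local complete intersection with a $\Gm$-action, and there is an equivariant morphism $U\rightarrow W$ that is a principal $\mathbb{G}_a$-bundle. If $w$ is a local fiber coordinate, the global vector field $\partial=\partial/\partial w$ is homogeneous, say of degree $-\delta$. The morphism $U\rightarrow\Aff^{n+2}$ factors through a dominant morphism $W\rightarrow\hY$.

\item[(M3)] The rational map $\Spec\cA\dashrightarrow\cU$ is defined at every height one prime of $R$ that is not generated by an element of $\Sigma$. The induced map $\hX\dashrightarrow W$ is dominant, and we use it to regard $\CC(W)$ as a subfield of $\Frac R$. The elements of $\Sigma$ lie in $\cO(W)^\times$.

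\item[(M4)] $R_l\subseteq\cO(W)$ for $l<\delta$. Moreover, set $\cQ=\cO(\cU)$ and $Q=\cQ/t\cQ\subseteq\cO(U)$. Then there exists $a\in Q$ such that $\partial a$ is a nonzero element of $\cO(W)\cap R$ that is not divisible in $R$ by any element of $\Sigma$.
\end{itemize}
\end{definition}

We record some immediate consequences. Since $U$ is integral,
\[
\cQ=\{f\in K[x]\mid\ord_Uf\geq0\}.
\]
We have $\Omega|_U=dw\wedge\alpha$ for a generator $\alpha$ of $\omega_W$, which is homogeneous of degree $n+2-\delta$. By (M3), every height one prime of $R$ outside $\Sigma$ has an image point in $W$, which we call its \emph{centre}. In particular, $\cO(W)\subseteq R[\Sigma^{-1}]$.

The morphism $W\rightarrow\hY$ is generically finite. We say that a prime divisor of $W$ is \emph{thick} if it dominates a divisor of $\hY$, and \emph{thin} otherwise.

The chain starts with the model of level one given by
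\begin{equation}
\label{eq:first-model}
\cU=\Spec\oo[x,w]/(tw-g),\qquad W=\hY,\qquad\Sigma=\emptyset.
\end{equation}
Here (M3) holds because $g(x)\in t\cA$. Condition (M4) holds with $\delta=m$ and $a=w$, by \eqref{eq:low-degree}.

\subsection{Preliminary lemmas}
We fix a model of level $i$ and an element $a$ as in (M4). We first compare $Q$ with $R$.

\begin{lemma}
\label{lem:comparison}
The following hold.
\begin{enumerate}
\item The function $\theta=dx_1\wedge\cdots\wedge dx_{n+1}/\alpha$ is a nonzero element of $\cO(W)$, and $W$ is smooth where $\theta\neq0$. The derivation $D=\theta\partial$ preserves $Q$ and has degree $-1$.
\item The rational map $\hX\dashrightarrow U$ induces a graded homomorphism $\rho\colon Q\rightarrow R$, which is not injective. If $k$ is the least degree of a nonzero element of $\ker\rho$, then $\rho$ is bijective in all degrees $l<k$.
\end{enumerate}
\end{lemma}

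\begin{proof}
The assertions on $\theta$ follow from (D2) and from the algebraic independence of $x_1,\ldots,x_{n+1}$. For $f\in\cQ$ we have
\[
t^i\frac{\partial f}{\partial x_0}=\frac{df\wedge dx_1\wedge\cdots\wedge dx_{n+1}}{\Omega},
\]
which lies in $\cQ$ by (D2). Its restriction to $U$ is $\theta\,\partial(f|_U)$. This proves (1).

In the same way, every $t^i\partial/\partial x_j$ preserves $\cQ$. As $\cQ_0=\oo$, we obtain
\[
\oo[x]_l\subseteq\cQ_l\subseteq t^{-il}\oo[x]_l.
\]
So $\cQ_l$ is a lattice in $K[x]_l$, and $\dim Q_l=\dim\CC[x]_l$. The image of $f\in\cQ$ in $\cA[1/t]$ is regular at the generic point of $\hX$. It lies in $\cA$ because $t$ is prime in $\cA$. This defines $\rho$. By \eqref{eq:hilbert}, $\dim R_l=\dim Q_l$ for $l<d$, and $\dim R_d<\dim Q_d$. Hence $k\leq d$, and (2) follows.
\end{proof}

On $Q\cap\cO(W)$, the map $\rho$ is the inclusion in $\Frac R$. Thus $Q\cap\CC(W)=Q\cap\cO(W)$ is a subring of $R$. The next lemma produces elements of this subring from differential forms.

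\begin{lemma}
\label{lem:lifting}
Let $\epsilon\in Q\cap\cO(W)$. Let $V$ be a smooth variety with function field $\CC(W)$ that is proper over $\Spec B[\epsilon]$, and let $\eta$ be a regular form of top degree on $V$. Then $(\partial a)\,\eta/\alpha\in Q\cap\cO(W)$.
\end{lemma}

\begin{proof}
Choose lifts $\widetilde{\epsilon},\widetilde{a}\in\cQ$. The generic fiber of $\Spec\oo[x,\widetilde{\epsilon},\widetilde{a}]$ is $\Aff^{n+2}_K$, and the divisorial valuation $\ord_U$ has a centre on this affine scheme. Let
\[
\cV\rightarrow\Spec\oo[x,\widetilde{\epsilon},\widetilde{a}]
\]
be a projective resolution on which $\ord_U$ is given by a smooth divisor $P$.

Since $a$ is linear in $w$, we have $\CC(U)=\CC(W)(a)$. So $P$ and $V\times\Spec\CC[a]$ are smooth varieties with the same function field, and both are proper over $\Spec B[\epsilon,a]$. They therefore have the same regular forms of top degree. In particular, $da\wedge\eta$ is regular on $P$. By Theorem~\ref{thm:vanishing}~(2), it is the residue of a section of $\omega_\cV(P)$, which we write as
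\[
f\,\frac{dt}{t}\wedge\Omega.
\]
Regularity on the generic fiber gives $f\in K[x]$. The form $\frac{dt}{t}\wedge\Omega$ generates $\omega_\cV(P)$ at the generic point of $P$, so $\ord_Uf\geq0$ and $f\in\cQ$. Taking residues, we find
\[
f|_U\;dw\wedge\alpha=da\wedge\eta=(\partial a)\,dw\wedge\eta.
\]
Hence $(\partial a)\,\eta/\alpha=f|_U$ lies in $Q\cap\CC(W)$.
\end{proof}

We now construct the unprojection variable of a thick divisor.

\begin{lemma}
\label{lem:unprojection}
Let $\Gamma\subseteq W$ be a $\Gm$-stable thick prime divisor, with ideal sheaf $\mathcal{I}_\Gamma$. There exists a homogeneous $h\in\CC(W)$ of degree $\delta-2$ such that
\begin{enumerate}
\item $h\notin\cO(W)$;
\item $h\,\mathcal{I}_\Gamma\subseteq\cO_W$;
\item $(\partial a)\,\epsilon h\in R$ for every $\epsilon\in Q\cap\cO(W)$ that vanishes on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde{\Gamma}$ be a prime divisor over $\Gamma$ on the normalization of $W$. As $\Gamma$ is thick, the corresponding valuation is also given by a divisor on the normalization of $\hY$ in $\CC(W)$, which is affine. Let $V_0$ be an equivariant projective resolution of the latter variety on which this divisor is smooth. We still denote it by $\widetilde{\Gamma}$.

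Since $\Gamma$ is thick, we can choose $z_1,\ldots,z_n$ among the coordinates $x_j$ that are algebraically independent on $\Gamma$. By Theorem~\ref{thm:vanishing}~(2), there is a section $\xi$ of $\omega_{V_0}(\widetilde{\Gamma})$ with residue $dz_1\wedge\cdots\wedge dz_n$. After replacing $\xi$ by a homogeneous component, we may assume that it has degree $n$. We define $h=\xi/\alpha$, which has degree $\delta-2$.

The pair $(V_0,\widetilde{\Gamma})$ is canonical and $V_0$ is proper over $\hY$. It follows that
\begin{itemize}
\item[($*$)] $\xi$ has a simple pole along $\widetilde{\Gamma}$, and it has no pole along any other divisorial valuation of $\CC(W)$ with a centre on $\hY$.
\end{itemize}
If $s$ is a local section of $\mathcal{I}_\Gamma$, then by ($*$) the form $s\xi$ has no poles on the normalization of $W$. So (2) follows from (D1). If $\epsilon$ is as in (3), then by ($*$) the form $\epsilon\xi$ is regular on any variety $V$ as in Lemma~\ref{lem:lifting}, and that lemma gives (3).

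For (1), consider the generic fiber of $(z_1,\ldots,z_n)\colon W\rightarrow\Aff^n$. It is a curve over $\kappa=\CC(z_1,\ldots,z_n)$, and the generic point of $\Gamma$ is a closed point of it. Write $\xi=\xi'\wedge dz_1\wedge\cdots\wedge dz_n$, where $\xi'$ is a rational differential on this curve. Then $\xi'$ has residue $1$ at $\widetilde{\Gamma}$, and it is regular at the other points of the normalization over $\Gamma$. The sum of the traces of these residues is $[\CC(\widetilde{\Gamma}):\kappa]\neq0$. By (D3), $\xi$ is not a section of $\omega_W$.
\end{proof}

The following lemma is the heart of the argument.

\begin{lemma}
\label{lem:key}
Let $\epsilon\in Q\cap\cO(W)$ be a homogeneous prime element of $R$, and assume that its zero scheme $Z\subseteq W$ has a thick component. Then the prime $(\epsilon)$ has a centre $z\in Z$. Moreover, $Z$ has exactly one thick component $\Gamma$, and $Z=\Gamma$ as schemes in a neighborhood of $z$.
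\end{lemma}

\begin{proof}
As $\epsilon$ is not a unit on $W$, the prime $(\epsilon)$ is not generated by an element of $\Sigma$. So it has a centre $z$, which lies in $Z$. Let $\Gamma$ be any thick component of $Z$. It is $\Gm$-stable, and we take $h$ as in Lemma~\ref{lem:unprojection}. By part (2) of that lemma, $\epsilon h$ is regular on $W$.

Suppose that $\epsilon h$ vanishes at $z$. We check that $h$ is regular at every height one prime $\mathfrak{q}$ of $R$.
\begin{itemize}
\item If $\mathfrak{q}=(\epsilon)$, then $\ord_\mathfrak{q}(\epsilon h)\geq1=\ord_\mathfrak{q}\epsilon$.
\item If $\mathfrak{q}$ is generated by an element of $\Sigma$, then $(\partial a)\,\epsilon$ is a unit at $\mathfrak{q}$ by (M4), and we apply Lemma~\ref{lem:unprojection}~(3).
\item In the remaining case, $\mathfrak{q}$ has a centre on $W$. So $\epsilon h$ is regular at $\mathfrak{q}$, while $\epsilon$ is a unit there.
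\end{itemize}
Hence $h\in R_{\delta-2}$. By (M4) we have $h\in\cO(W)$, which contradicts Lemma~\ref{lem:unprojection}~(1).

Therefore $\epsilon h$ is a unit at $z$, and
\[
\epsilon\cO_{W,z}\subseteq\mathcal{I}_{\Gamma,z}=\epsilon h\,\mathcal{I}_{\Gamma,z}\subseteq\epsilon\cO_{W,z}.
\]
So $z\in\Gamma$ and $Z=\Gamma$ near $z$. As this holds for every thick component of $Z$, there is only one.
\end{proof}

We will apply this to the prime factors of one particular element. Let $k$ be as in Lemma~\ref{lem:comparison}, and choose $0\neq\Phi\in Q_k$ with $\rho(\Phi)=0$. Let $j$ be the degree of $\Phi$ as an element of $\CC(W)[w]$. We have $j\geq1$, because $\hX$ dominates $W$. We define
\begin{equation}
\label{eq:b}
b=D^j\Phi=\theta^j\,\partial^j\Phi\in Q_{k-j}\cap\cO(W).
\end{equation}
This element is nonzero. Where $b\neq0$, the variety $W$ is smooth and the leading coefficient of $\Phi$ is invertible.

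\begin{lemma}
\label{lem:factors}
Every prime factor of $b$ in $R$ lies in $Q\cap\cO(W)$.
\end{lemma}

\begin{proof}
We may assume that $b$ is not constant. Write $b=\epsilon_1\cdots\epsilon_r$, where the $\epsilon_s$ are homogeneous prime elements of $R$. Since $\deg b<k$, Lemma~\ref{lem:comparison}~(2) shows that this factorization lifts to $Q$. Now $Q\subseteq\CC(W)[w]$, and $b$ has degree zero in $w$. So each factor has degree zero in $w$.
\end{proof}

\begin{lemma}
\label{lem:normal}
The ring $B$ is normal.
\end{lemma}

\begin{proof}
For the model \eqref{eq:first-model}, all prime divisors of $W=\hY$ are thick. By Lemmas~\ref{lem:key} and \ref{lem:factors}, the maximal ideal of $B$ at the generic point of any component of $\{b=0\}$ is principal. As $\hY$ is smooth where $b\neq0$, it is a hypersurface that is regular in codimension one.
\end{proof}

\subsection{The inductive step}
Let $W$ be a variety with a dominant generically finite morphism to $\hY$. By a \emph{place} of $\CC(W)$ we mean a prime divisor $u$ of the normalization of $\hY$ in $\CC(W)$, regarded as a valuation. We denote its image in $\hY$ by $\Pi_u$, and its degree over $\Pi_u$ by $f_u$. For $s\in\CC(W)^\times$, the norm to $\CC(\hY)$ satisfies
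\begin{equation}
\label{eq:norm}
\divi\Nm(s)=\sum_uf_u\,u(s)\,\Pi_u.
\end{equation}
If a place has a centre on $W$, then this centre is a thick prime divisor.

\begin{definition}
A model is \emph{good} if, for every place $u$ of $\CC(W)$ without a centre on $W$, the class of $\Pi_u$ in $\Cl(B)$ is torsion.
\end{definition}

The model \eqref{eq:first-model} is good, because all of its places have centres.

\begin{proposition}
\label{prop:step}
Given a good model $(\cU,W,\Sigma)$ of level $i$, there is a good model $(\cU',W',\Sigma')$ of level $i+1$ with the following properties.
\begin{enumerate}
\item $\cQ\subseteq\cQ'$ and $\rho(Q)\subseteq\cO(W')$.
\item If the image of $f\in\cQ$ in $R$ is zero, then $f/t\in\cQ'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of \eqref{eq:b}, and we divide the proof into four steps.

\emph{Step 1: removing the thin components.} Let $\epsilon$ run over the prime factors of $b$ in $R$, up to scalars. Remove from $W$ all thin components of the zero schemes of these elements, and remove their preimages from $U$ and $\cU$. Call the resulting open subsets $W^\circ$, $U^\circ$ and $\cU^\circ$. Let $\Sigma'$ be the union of $\Sigma$ with the set of those $\epsilon$ whose zero scheme has no thick component. All elements of $\Sigma'$ are units on $W^\circ$.

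The only height one prime of $R$ whose centre can lie in $\{\epsilon=0\}$ is $(\epsilon)$. If $\epsilon\notin\Sigma'$, then by Lemma~\ref{lem:key} this centre lies on no thin component of $\{\epsilon=0\}$. So every height one prime outside $\Sigma'$ has its centre in $W^\circ$.

For $\epsilon\notin\Sigma'$, the zero scheme of $\epsilon$ in $W^\circ$ is irreducible and generically reduced, again by Lemma~\ref{lem:key}. It is Cohen--Macaulay, hence integral. Different factors $\epsilon$ give different divisors, because the divisor of $\epsilon$ contains the centre of $(\epsilon)$ and no other centre.

\emph{Step 2: the image of $\hX$ is a principal divisor.} Let $W'\subseteq U^\circ$ be the closure of the image of $\hX$. It dominates $W^\circ$ and lies in $\{\Phi=0\}$, so it is a prime divisor, and it is finite over the locus $\{b\neq0\}$. Let $\mu\in\CC(W)[w]$ be the monic irreducible factor of $\Phi$ that vanishes on $W'$. It is a homogeneous rational function on $U^\circ$, independent of the choice of $w$.

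Let $\Spec C\subseteq W^\circ$ be an affine open subset, over which $U^\circ$ is $\Spec C[w]$. The ring $C[1/b]$ is normal, and the leading coefficient of $\Phi$ is a unit in it. Hence $\mu\in C[1/b][w]$, and $\mu$ generates the ideal of $W'$ in this ring. By Step~1, each $\epsilon$ is a unit or a prime element of $C[w]$. Multiplying $\mu$ by suitable powers of the factors $\epsilon\notin\Sigma'$, we obtain a homogeneous $\Psi\in\cO(U^\circ)$ that has order zero along each of their divisors. If $f\in C[w]$ vanishes on $W'$, then $b^Nf$ is a multiple of $\Psi$ for some $N$. Cancelling the prime factors of $b^N$ one at a time shows that $f$ is a multiple of $\Psi$. So $\Psi$ generates the ideal of $W'$.

Write $\Phi=c\Psi$ with $c\in\cO(U^\circ)$. We have $c|_{W'}\neq0$, since otherwise $D\Phi$ would be a nonzero element of $\ker\rho$ of degree $k-1$. By Step~1, $c|_{W'}\in R[\Sigma'^{-1}]$. We multiply $\Psi$ by a Laurent monomial in the elements of $\Sigma'$, which are units on $U^\circ$, so that $c|_{W'}$ lies in $R$ and is not divisible by any element of $\Sigma'$. Then $\deg c\geq0$, and therefore
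\begin{equation}
\label{eq:delta}
\delta':=\deg\Psi\leq k.
\end{equation}

\emph{Step 3: the new model.} Let $\cU'$ be the dilatation of $\cU^\circ$ along $W'$, that is, the open subset of the blow up of $W'$ where $t$ generates the exceptional ideal \cite[\S\,3.2]{BLR90}. If $\widetilde{\Psi}$ is a local lift of $\Psi$, then $t,\widetilde{\Psi}$ is a regular sequence. So, locally,
\[
\cU'=\{tw'=\widetilde{\Psi}\}\subseteq\cU^\circ\times\Aff^1.
\]
Thus $\cU'$ is a flat local complete intersection, and by adjunction $\omega_{\cU'/\oo}$ is generated by $\Omega/t$. Its special fiber is locally $W'\times\Aff^1$. A change of the lift $\widetilde{\Psi}$ translates $w'$ by a function on $W'$, so $\partial'=\partial/\partial w'$ is a global vector field of degree $-\delta'$. This gives (M1) and (M2).

Condition (M3) follows from Step~1 and the universal property of dilatations, since $\cA$ is flat over $\oo$ and $\hX$ maps to $W'$. Properties (1) and (2) are clear from the construction.

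For $l<\delta'$ we have $R_l=\rho(Q_l)\subseteq\cO(W')$, by \eqref{eq:delta} and Lemma~\ref{lem:comparison}. Finally, let $\widetilde{\Phi}\in\cQ$ be a lift of $\Phi$, and let $a'\in Q'$ be the class of $\widetilde{\Phi}/t$. Locally, $\widetilde{\Phi}=\widetilde{c}\,\widetilde{\Psi}+ts$ for a lift $\widetilde{c}$ of $c$ and a regular function $s$ on $\cU^\circ$. Hence $\partial'a'=c|_{W'}$, and (M4) holds.

\emph{Step 4: the new model is good.} Let $u'$ be a place of $\CC(W')$ without a centre on $W'$, and let $u$ be the place of $\CC(W)$ below it. Then $\Pi_{u'}=\Pi_u$. If $u$ has no centre on $W$, this class is torsion by hypothesis.

Otherwise, the centre of $u$ is a thick divisor $\Gamma\subseteq W$. Since $W'$ is finite over $\{b\neq0\}$, the function $b$ vanishes on $\Gamma$. So $\Gamma$ is the unique thick component of the zero scheme of some prime factor $\epsilon$ of $b$. We apply \eqref{eq:norm} to $s=\epsilon$. The places with a centre on $W$ contribute a positive multiple of $\Pi_u$, and the other places contribute torsion classes. Hence the class of $\Pi_u$ is torsion.
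\end{proof}

\subsection{Proof of Theorem~\ref{thm:factorial}}
By Lemma~\ref{lem:normal}, it remains to show that $\Cl(B)=0$.

\begin{proof}[Proof that $\Cl(B)$ is torsion]
Starting from \eqref{eq:first-model}, Proposition~\ref{prop:step} produces good models $(\cU_i,W_i,\Sigma_i)$ for all $i\geq1$. Let $r\in R$, and choose $f\in K[x]$ whose image in $\cA[1/t]$ lies in $\cA$ and reduces to $r$. We have $t^Nf\in\cO(\cU_1)$ for some $N\geq0$. By Proposition~\ref{prop:step}~(2), each step lowers a positive exponent $N$ by one. So $f\in\cO(\cU_i)$ for $i\gg0$, and then $r\in\cO(W_{i+1})$.

As $R$ is finitely generated, there is a good model with $R\subseteq\cO(W)$. For this model $\CC(W)=\Frac R$, and a place with a centre on $W$ has a centre on $\hX$. Consequently, $\Pi_u$ is torsion for every place $u$ of $\Frac R$ without a centre on $\hX$.

A place $u$ with a centre on $\hX$ is the valuation of a prime element $\epsilon\in R$. Every other place with a centre on $\hX$ has value zero on $\epsilon$. So \eqref{eq:norm} shows that $\Pi_u$ is torsion in this case too. This proves the claim, because every prime divisor of $\hY$ has the form $\Pi_u$.
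\end{proof}

\begin{proof}[Proof that $\Cl(B)$ is torsion free]
We first show that no divisor of $\hX$ maps into the singular locus of $\hY$. Otherwise, a homogeneous prime element of $R$ would divide all the partial derivatives of $g$. By \eqref{eq:low-degree}, it would be a polynomial of degree less than $m$ that divides them in $\CC[x]$. It would then divide $g$ by Euler's formula, which is impossible.

Now suppose that $\Delta$ is an effective $\Gm$-stable divisor on $\hY$ whose class has order $e>1$, and write $e\Delta=\divi(s)$ with $s\in B$ homogeneous. The divisor $\Delta$ is Cartier on the smooth locus of $\hY$. So the order of $s$ at every height one prime of $R$ is divisible by $e$, and $s=r^e$ for a homogeneous $r\in R$.

The function $r/x_1^{\deg r}$ generates a cyclic extension of $\CC(Y)$ of degree $e$ inside $\CC(X)$. Let $\widetilde{Y}$ be the normalization of $Y$ in this extension, and let $V\rightarrow\widetilde{Y}$ be a projective resolution that is equivariant for the Galois group. We denote by $H$ the pullback of the hyperplane class to either variety. The cover $\widetilde{Y}\rightarrow Y$ is unramified in codimension one, so $K_{\widetilde{Y}}=(m-n-2)H$ equivariantly.

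Fix a nontrivial character of the Galois group. For $l\geq1$, let $p(l)$ be the dimension of the corresponding eigenspace in $H^0(V,\omega_V(lH))$. By Theorem~\ref{thm:vanishing}~(1), $p(l)$ is an Euler characteristic, hence a polynomial in $l$ of degree at most $n$. It is not the zero polynomial, because the corresponding eigensheaf of the direct image of $\omega_V$ on $Y$ has rank one. So $p(l)\neq0$ for some $1\leq l\leq n+1$.

We obtain a non-invariant section of $(l+m-n-2)H$ on $\widetilde{Y}$. This is a homogeneous element of $\Frac R$, of degree at most $m-1$, which is integral over $B$ and does not lie in $B$. It lies in $R$ because $R$ is normal, and this contradicts \eqref{eq:low-degree}.
\end{proof}

\section{The case of prime degree}
\label{sec:prime}

In this section we deduce Theorem~\ref{thm:mainA}. By Lemma~\ref{lem:smooth-limit}, it is a special case of the following statement, which also covers surfaces.

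\begin{theorem}
\label{thm:divisibility}
Let $(X,L)$ be a limit of hypersurfaces of degree $d$ and dimension $n\geq2$ with constant Hilbert function. Assume that $X$ is smooth, that $\Pic(X)=\ZZ L$, and that the base locus of $|L|$ is finite. Let $Y\subseteq\PP^{n+1}$ be the closure of the image of the rational map $\varphi$ defined by $|L|$. Then the following hold.
\begin{itemize}
\item[(i)] The degree of $Y$ divides $d$.
\item[(ii)] If $d$ is prime, then $\varphi$ is an isomorphism onto a hypersurface of degree $d$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of part (i)]
For every $l\gg0$, a general $S\in|lL|$ is irreducible and avoids the base points. The morphism $\varphi|_S$ is finite because $L$ is ample. Hence $\dim Y\geq n-1$, and the cycle $\varphi_*S$ has degree $L^{n-1}\cdot S=ld$.

If $\dim Y=n$, then $\varphi_*S$ is cut out on $Y$ by a homogeneous polynomial, by Theorem~\ref{thm:factorial}. If $\dim Y=n-1$, then $\varphi_*S$ is a multiple of $Y$. In both cases $\deg Y$ divides $ld$. Applying this to two consecutive values of $l$ proves (i).
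\end{proof}

\begin{proof}[Proof of part (ii)]
The variety $Y$ spans $\PP^{n+1}$, so $\deg Y>1$, and (i) gives $\deg Y=d$. If $\dim Y=n$, then the homogeneous coordinate ring of $Y$ is a subring of $R$ with the same Hilbert function. The two rings are equal, and $\varphi$ is an isomorphism onto $Y$.

It remains to exclude the case $\dim Y=n-1$. In this case $\varphi|_S\colon S\rightarrow Y$ has degree $l$. So the closure $C$ of a general fiber of $\varphi$ satisfies $L\cdot C=1$, and in particular it is an integral curve. It passes through a base point, for otherwise $L|_C$ would be trivial. As there are finitely many base points, the curves $C$ through one of them, say $q$, cover a dense subset of $X$.

All sections of $L$ vanish at the smooth point $q$, and $h^0(X,L)=n+2>n$. Hence some nonzero section vanishes to order at least two at $q$. Since $L\cdot C=1$, this section vanishes on every curve $C$ through $q$. It therefore vanishes on $X$, which is a contradiction.
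\end{proof}

For surfaces, the hypothesis on the base locus is automatic.

\begin{corollary}
\label{cor:surfaces}
Let $(X,L)$ be a limit of surfaces of prime degree $d$ in $\PP^3$ with constant Hilbert function. If $X$ is smooth and has Picard number one, then $|L|$ embeds $X$ in $\PP^3$.
\end{corollary}

\begin{proof}
The surface $X$ is diffeomorphic to a smooth surface in $\PP^3$, so it is simply connected and $\Pic(X)\cong\ZZ$. As $L^2=d$ is prime, $L$ is a generator. Every member of $|L|$ is then a prime divisor, so $|L|$ has no fixed component and its base locus is finite. The result follows from Theorem~\ref{thm:divisibility}.
\end{proof}

\begin{remark}
The two hypotheses of Theorem~\ref{thm:mainA} play separate roles. The Hilbert function is what places the sections of low degree on the centres $W_i$. The finiteness of the base locus is used only in this section, where it yields Weil divisors of degree $ld$ on $Y$. If the base locus has dimension $\beta>0$, a general complete intersection that avoids it has codimension at least $\beta+1$, and factoriality gives no control on the degree of its image. Mori's question thus remains open for limits whose Hilbert function jumps or whose base locus contains a curve.
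\end{remark}

\end{document}
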